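\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\db}[1]{\mathbf{D}^b(\coh(#1))}
\newcommand{\dsing}[1]{\mathbf{D}_{\mathrm{Sg}}(#1)}
\newcommand{\perf}[1]{\mathfrak{Perf}(#1)}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\lto}{\longrightarrow}

\title[Orlov's reduction of dimension]{An elementary proof of Orlov's
reduction of dimension for triangulated categories of singularities}
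\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Orlov, the zero scheme of a regular section of a vector bundle
on a regular scheme has the same category of singularities as the associated
divisor in the projective bundle. We give a short proof, in which both full
faithfulness and essential surjectivity are reduced to statements about sheaves.
Its geometric input is the Koszul complex and the cohomology of projective space.
\end{abstract}

\maketitle

\section*{Introduction}

The triangulated category of singularities $\dsing{X}$ of a noetherian scheme
$X$ measures how far bounded complexes of coherent sheaves on $X$ are from being
perfect. When $X$ is a fibre of a superpotential, it describes the D-branes of
type B in the corresponding Landau-Ginzburg model \cite{O1}. Equivalences between
such categories therefore allow one to replace one model by another.

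Let $X$ be the zero scheme of a regular section $s$ of a vector bundle $\cE$ on a
regular scheme $S$. The same section defines a divisor $Y$ in
$\mathbb{P}(\cE^\vee)$. Orlov showed that $\dsing{X}$ and $\dsing{Y}$ are
equivalent \cite[Theorem 2.1]{O2}, which generalizes Kn\"orrer periodicity.
Burke and Walker removed the ground field and gave a relative version for
singular $S$ \cite[Appendix A]{BW}. Graded analogues are due to Isik \cite{Is}
and Shipman \cite{Sh}.

There are two proofs in \cite{O2}. Both obtain full faithfulness from
Grothendieck duality and the calculation of a derived self-intersection. The
first continues with Cohen-Macaulay sheaves on Gorenstein schemes and the twisted
periodicity of $\dsing{Y}$. The second uses homologically finite objects and a
semiorthogonal decomposition with admissible components, which Orlov credits to
Kuznetsov. This decomposition was studied further in \cite[\S 8]{Ku},
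\cite[Proposition 3.6]{Th}, \cite{JL} and \cite[\S 6]{Ji}. In \cite{O2}, and in
the concise account \cite{Th}, its fullness is checked fibre by fibre, with
separate arguments over $X$ and over its complement.

In this paper we exploit the fact that Orlov's functor is exact on the abelian
category $\coh(X)$. This has two consequences. First, full faithfulness has to be
tested only on vector bundles coming from $S$, where it follows from one short
exact sequence. Second, an object of the image can be recognized by its
cohomology sheaves. For these there is an immediate criterion: if the equation
$\sum s_at_a$ of $Y$ annihilates a module of polynomials $M[t]$, then every $s_a$
annihilates $M$. The resulting proof needs no duality, no derived
self-intersection, no Cohen-Macaulay sheaves, no periodicity, no admissibility
and no study of fibres. It uses no result of \cite{O2}, and it requires neither a
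ground field nor finite Krull dimension.

The simplification lies in this reduction to sheaves, and the individual tools
are known. The subcategory $\cP$ below is taken from the decomposition in
\cite[Proposition 2.10]{O2}. The Koszul resolution in Lemma \ref{ideal} occurs in
\cite{Ku,Th,Ji}, and that lemma takes the place of the Bott vanishing in
\cite{O2}. The cones in Proposition \ref{triangle} are mutations in the sense of
Bondal \cite{Bo}. Describing an orthogonal on a divisor through direct images to
the ambient space is a device of homological projective duality \cite{Ku}, and
the passage to cohomology sheaves is in the spirit of \cite[Lemma 3.1]{Br}. The
truncation argument of Section 1 is standard; compare \cite[I.7]{Ha} and
\cite[\S 2]{Ch}.

\section{Categories of singularities and exact functors}

All schemes are separated and noetherian. A complex on $X$ is {\sf perfect} if it
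is locally quasi-isomorphic to a bounded complex of vector bundles. Perfect
complexes form a triangulated subcategory $\perf{X}\subset\db{X}$ closed under
direct summands \cite[\S 2]{TT}, and
$$
\dsing{X}=\db{X}/\perf{X}.
$$
If $Q$ is perfect, there is an integer $m_0$ such that
\begin{equation}\label{bound}
\Hom(Q,N[m])=H^m(X,Q^\vee\otimes^{\bL}N)=0
\quad\text{for all } N\in\coh(X),\ m>m_0.
\end{equation}
Indeed, $Q^\vee$ has finite Tor-amplitude, and cohomology is computed by a finite
affine cover. On a regular scheme every bounded complex of coherent sheaves is
perfect, and every coherent sheaf is a quotient of a vector bundle
\cite[II, 2.2.7.1]{SGA}.

An exact functor $\Phi:\coh(X)\to\coh(Y)$ acts on complexes term by term. We
denote the resulting functor $\db{X}\to\db{Y}$ by the same letter.

\begin{proposition}\label{formal}
Let $\Phi:\coh(X)\to\coh(Y)$ be an exact functor. Let $\cV$ be a class of vector
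bundles on $X$, closed under finite direct sums, such that every coherent sheaf
is a quotient of a member of $\cV$. Assume that for each $V\in\cV$
\begin{itemize}
\item[a)] $\Phi V$ is perfect;
\item[b)] $\Phi:\Hom(V,B)\to\Hom(\Phi V,\Phi B)$ is bijective for all
$B\in\db{X}$.
\end{itemize}
Then $\Phi:\db{X}\to\db{Y}$ is fully faithful, and an object $A$ is perfect if
and only if $\Phi A$ is perfect.
\end{proposition}

\begin{proof}
Resolve $A\in\db{X}$ by a bounded above complex of members of $\cV$, and let
$V_m$ be the part of this complex in degrees $>-m$. By induction on its length,
$V_m$ satisfies a) and b). For $m\gg0$ we have exact triangles
$$
V_m\lto A\xrightarrow{\ \delta_m\ }N_m[m],
\qquad
\Phi V_m\lto\Phi A\xrightarrow{\ \Phi\delta_m\ }(\Phi N_m)[m],
$$
in which both $N_m$ and $\Phi N_m$ are sheaves. Fix $B$. For $m\gg0$ the maps
$$
\Hom(A,B)\lto\Hom(V_m,B),\qquad
\Hom(\Phi A,\Phi B)\lto\Hom(\Phi V_m,\Phi B)
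$$
are bijective for degree reasons. So b) implies that $\Phi$ is fully faithful.

Suppose that one of $A$, $\Phi A$ is perfect. By (\ref{bound}), one of
$\delta_m$, $\Phi\delta_m$ vanishes for $m\gg0$. Since $\Phi$ is faithful, both
vanish. Thus $A$ and $\Phi A$ are direct summands of the perfect complexes $V_m$
and $\Phi V_m$.
\end{proof}

\section{Reduction to a divisor}

Let $S$ be a regular scheme, $\cE$ a vector bundle of rank $r\ge1$ on $S$, and
$s\in H^0(S,\cE)$ a section with zero scheme $X$. We assume that $s$ is regular:
at each point of $X$ its components in one, and hence in any, local basis form a
regular sequence. As $S$ is regular, this means that $X$ has codimension $r$.

Put $S'=\mathbb{P}(\cE^\vee)=\operatorname{Proj}\operatorname{Sym}\cE$, with
projection $q:S'\to S$ and tautological sequence
\begin{equation}\label{taut}
0\lto\cK\lto q^*\cE\lto\cO(1)\lto0.
\end{equation}
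Let $w\in H^0(S',\cO(1))$ be the image of $q^*s$, and let $Y$ be its zero scheme.
It contains the projective bundle $Z=q^{-1}(X)$ over $X$. We name the morphisms
as follows:
$$
\xymatrix{
Z\ar[d]_{p}\ar@{^{(}->}[r]^{i} & Y\ar[dr]_{\pi}\ar@{^{(}->}[r]^{u} & S'\ar[d]^{q}\\
X\ar@{^{(}->}[rr]_{j} & & S.
}
$$
Since $p$ is flat and $i$ is a closed embedding, the functor
$\Phi=i_*p^*:\coh(X)\to\coh(Y)$ is exact. On derived categories it gives
$\bR i_*p^*$.

\begin{theorem}[Orlov]\label{main}
The functor $\Phi=\bR i_*p^*$ induces an equivalence of triangulated categories
$$
\overline{\Phi}:\dsing{X}\stackrel{\sim}{\lto}\dsing{Y}.
$$
\end{theorem}

For $r=1$ we have $X=Z=Y$ and there is nothing to prove, so let $r\ge2$.
We begin with some elementary remarks on the diagram.

On $Y$ the section $\pi^*s$ takes values in $\cK|_Y$, and its zero scheme is $Z$.
Split (\ref{taut}) locally and write $q^*s=(w,\sigma_1,\dots,\sigma_{r-1})$. At
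points of $Z$ this is a regular sequence, because $q$ is flat. Away from $X$ the
section $s$ is part of a local basis of $\cE$, so there $w$ is a homogeneous
coordinate. Hence $Y$ is a Cartier divisor, and $\pi^*s$ is a regular section of
$\cK|_Y$.

For $\rho=p$ or $q$, the cohomology of projective space gives
\begin{equation}\label{cohq}
\bR\rho_*\cO=\cO,\qquad \bR\rho_*\cO(-k)=0\quad\text{for } 1\le k\le r-1.
\end{equation}
From the sequence $0\to\cO(-k-1)\to\cO(-k)\to u_*\cO_Y(-k)\to0$ we then get
\begin{equation}\label{cohpi}
\bR\pi_*\cO_Y=\cO_S,\qquad \bR\pi_*\cO_Y(-k)=0\quad\text{for } 1\le k\le r-2.
\end{equation}
We always use these equalities together with the projection formula. Finally,
(\ref{taut}) gives exact sequences
$0\to\Lambda^k\cK^\vee\to q^*\Lambda^{k+1}\cE^\vee\otimes\cO(1)\to
\Lambda^{k+1}\cK^\vee\otimes\cO(1)\to0$.
Splicing their twists, we obtain for $0\le k\le r-1$ an exact sequence of vector
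bundles
\begin{equation}\label{euler}
0\to\Lambda^k\cK^\vee\to q^*\Lambda^{k+1}\cE^\vee\otimes\cO(1)\to\cdots\to
q^*\Lambda^r\cE^\vee\otimes\cO(r-k)\to0.
\end{equation}

Denote by $\cP\subset\db{Y}$ the strictly full triangulated subcategory generated
by the objects
$$
(\bL\pi^*B)(k),\qquad B\in\db{S},\quad 1\le k\le r-1.
$$
These objects are perfect because $S$ is regular. Moreover, for $A\in\db{X}$ and
$1\le k\le r-1$ we have $\bR\pi_*((\Phi A)(-k))=j_*\bR p_*((p^*A)(-k))=0$ by
(\ref{cohq}). Therefore
\begin{equation}\label{orth}
\cP\subset\perf{Y}\qquad\text{and}\qquad
\Hom(\cP,\Phi A)=0\quad\text{for all } A\in\db{X}.
\end{equation}

\begin{lemma}\label{ideal}
Let $\cI\subset\cO_Y$ be the ideal of $Z$. Then $\cI\otimes\pi^*V\in\cP$ for
every vector bundle $V$ on $S$.
\end{lemma}

\begin{proof}
The Koszul complex of the regular section $\pi^*s$ of $\cK|_Y$ is a resolution
$$
0\lto\Lambda^{r-1}\cK^\vee|_Y\lto\cdots\lto\cK^\vee|_Y\lto\cI\lto0.
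$$
Restricting (\ref{euler}) to $Y$, we see that
$\Lambda^k\cK^\vee|_Y\otimes\pi^*V\in\cP$ for $1\le k\le r-1$.
\end{proof}

\begin{proposition}\label{ff}
The functor $\Phi:\db{X}\to\db{Y}$ is fully faithful, and $A$ is perfect if and
only if $\Phi A$ is perfect.
\end{proposition}

\begin{proof}
We apply Proposition \ref{formal} to the class of bundles $j^*V$, where $V$ is a
vector bundle on $S$. Every $N\in\coh(X)$ is a quotient of one of these, since
$j_*N$ is a quotient of some $V$. As $p^*j^*V=i^*\pi^*V$, there is an exact
sequence
$$
0\lto\cI\otimes\pi^*V\lto\pi^*V\lto\Phi(j^*V)\lto0.
$$
Its first term lies in $\cP$ by Lemma \ref{ideal}. Hence (\ref{orth}) shows that
$\Phi(j^*V)$ is perfect, and that the second arrow in
$$
\Hom(j^*V,B)\xrightarrow{\ \Phi\ }\Hom(\Phi(j^*V),\Phi B)\lto\Hom(\pi^*V,\Phi B)
$$
is bijective. The composite of the two arrows is the map $p^*$, which is
bijective by (\ref{cohq}), followed by the adjunction isomorphism
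$\Hom(i^*\pi^*V,p^*B)\cong\Hom(\pi^*V,i_*p^*B)$. So the first arrow is bijective.
\end{proof}

Next we identify the essential image of $\Phi$.

\begin{lemma}\label{image}
Let $F\in\db{Y}$ satisfy $\bR\pi_*(F(-k))=0$ for $1\le k\le r-1$. Then
$F\cong\Phi A$ for some $A\in\db{X}$.
\end{lemma}

\begin{proof}
Put $B=\bR\pi_*F$. We first recall why the adjunction map $q^*B\to u_*F$ is an
isomorphism. By (\ref{cohq}) and the hypothesis, its cone $C$ satisfies
$\bR q_*(C(n))=0$ for $1-r\le n\le0$. Tensoring the case $k=0$ of (\ref{euler})
with $C(n-r)$ extends this to all $n>0$ by induction. By Serre's theorems, for
$n\gg0$ the sheaf $H^m(C)(n)$ is generated over $S$ by
$q_*(H^m(C)(n))=H^m(\bR q_*(C(n)))=0$. Thus $C=0$.

The functors $u_*$ and $q^*$ are exact, so $u_*H^m(F)\cong q^*M$ with $M=H^m(B)$.
In particular, $w$ annihilates $q^*M$. Trivialize $\cE$ over an affine open
subset of $S$ and write $s=(s_1,\dots,s_r)$. On a standard chart of $S'$ we have
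$$
q^*M=M[t_1,\dots,t_{r-1}],\qquad w=s_1t_1+\dots+s_{r-1}t_{r-1}+s_r.
$$
Applying $w$ to constant polynomials and comparing coefficients gives $s_aM=0$
for all $a$. Hence $M=j_*N$ for a coherent sheaf $N$ on $X$. Now
$u_*H^m(F)\cong q^*j_*N=u_*\Phi N$, and therefore $H^m(F)\cong\Phi N$.

Since $\Phi$ is fully faithful, its essential image is a triangulated
subcategory. It contains all cohomology sheaves of $F$, so it contains $F$.
\end{proof}

\begin{proposition}\label{triangle}
Every $F\in\db{Y}$ admits a morphism $F\to\Phi A$, with $A\in\db{X}$, whose cone
lies in $\cP$.
\end{proposition}

\begin{proof}
Put $F_r=F$. For $k=r-1,\dots,1$ let $F_k$ be the cone of the adjunction map
$$
(\bL\pi^*B_k)(k)\lto F_{k+1},\qquad\text{where } B_k=\bR\pi_*(F_{k+1}(-k)).
$$
By (\ref{cohpi}), the functor $\bR\pi_*(-\otimes\cO(-l))$ makes this map
invertible when $l=k$, and annihilates its source when $k<l\le r-1$. Descending
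induction gives $\bR\pi_*(F_k(-l))=0$ for $k\le l\le r-1$. So $F_1\cong\Phi A$ by
Lemma \ref{image}. The cone of $F\to F_1$ lies in $\cP$ by the octahedral axiom.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For each $F$ choose $F\to\Phi A$ as in Proposition \ref{triangle}, and put
$\Psi F=A$. By Proposition \ref{ff} and (\ref{orth}),
$$
\Hom(\Psi F,B)\cong\Hom(\Phi\Psi F,\Phi B)\cong\Hom(F,\Phi B)
$$
naturally in $B\in\db{X}$. Thus $\Psi$ is a left adjoint of $\Phi$, and in
particular an exact functor of triangulated categories. The counit
$\Psi\Phi\to\mathrm{id}$ is invertible because $\Phi$ is fully faithful. The unit
$F\to\Phi\Psi F$ has a perfect cone by construction.

By Proposition \ref{ff}, the functor $\Phi$ preserves perfect complexes. So does
$\Psi$: if $F$ is perfect, then $\Phi\Psi F$ is perfect, and hence $\Psi F$ is
perfect by the same proposition. Both functors therefore descend to the
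categories of singularities, where the unit and the counit are isomorphisms.
\end{proof}

\begin{remark}
The same argument proves the relative version of Burke and Walker \cite{BW}.
Instead of assuming $S$ regular, suppose only that every coherent sheaf on $S$ is
a quotient of a vector bundle, and keep the assumption that $s$ is locally a
regular sequence. Define $\cP$ using perfect $B$, and consider only those $A$ and
$F$ for which $j_*A$ and $u_*F$ are perfect. The functors $j_*$, $u_*$ and
$\bR q_*$ preserve perfect complexes, so the objects $B_k$ are perfect. The
identities $u_*\Phi A=q^*j_*A$ and $j_*A=\bR q_*u_*\Phi A$ show that $\Phi$ and
$\Psi$ respect the two subcategories. They induce inverse equivalences between
the quotients of these subcategories by perfect complexes.
\end{remark}

\section{Application to Landau-Ginzburg models}

For completeness we recall how Orlov \cite[\S 3]{O2} passes from Theorem
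\ref{main} to D-branes. The category of D-branes of type B for a superpotential
is taken to be the product of the categories of singularities of its fibres.

Let $S$ be a smooth quasi-projective variety over an algebraically closed field,
and let $f,g$ be regular functions on $S$. Assume that the zero scheme $D$ of $g$
is a smooth divisor and that $f$ is nonconstant on each component of $D$. On
$T=S\times\mathbb{A}^1$ consider the function $W=f+xg$, where $x$ is the
coordinate on $\mathbb{A}^1$. Write $D_\lambda$ and $T_\lambda$ for the fibres of
$f|_D$ and $W$ over a scalar $\lambda$.

\begin{corollary}[Orlov]
For every $\lambda$ there is an equivalence
$\dsing{D_\lambda}\cong\dsing{T_\lambda}$. Consequently the models $(D,f|_D)$ and
$(T,W)$ have equivalent categories of D-branes of type B.
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} to the regular section $(f-\lambda,g)$ of
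$\cO_S^{\oplus2}$. Then $X=D_\lambda$, and $Y\subset S\times\mathbb{P}^1$
contains $T_\lambda$ as the complement of $D\times\{\infty\}$. Near this locus
$Y$ has the equation $g+x^{-1}(f-\lambda)=0$, so it is smooth there. For a
quasi-projective scheme, restriction to an open subset containing the singular
locus is an equivalence on categories of singularities
\cite[Proposition 1.14]{O1}. Hence
$\dsing{D_\lambda}\cong\dsing{Y}\cong\dsing{T_\lambda}$.
\end{proof}

\end{document}
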